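# Modular Nahm sums of indices (2,…,2,1) and (1,…,1,2): a rational parameter and the dual families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Ji, Shen and Xu found three symmetrizable matrices in each rank $r$, each with $r+1$ modular Nahm sums. We show that these are the integer points $\mu=r-1$ of three families indexed by all rational numbers $\mu\ge1$. We also prove that the Zagier–Mizuno dual of every sum in these families is modular. In rank $r\ge3$ this gives $3\cdot2^{r-2}$ matrices, each with $r+1$ modular linear terms. The "Langlands duality" between a matrix and its transpose extends to every $\mu$.

## 1. Introduction

### 1.1 Notation and previous results

Write $\mathbf e(z)=e^{2\pi\sqrt{-1}z}$, $q^a=\mathbf e(a\tau)$, $(q)_n=(q;q)_n$ and $G[x]=x^TGx$. We set $1/(q)_n=0$ unless $n\in\mathbb Z_{\ge0}$. The symbol $\doteq$ means equality up to a factor $q^c$ with $c\in\mathbb Q$. For sequences, $c$ must not depend on the argument.

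Fix an *index* $d\in\mathbb Q_{>0}^r$ and put $D=\operatorname{diag}(d)$. Let $P(n)=\frac12(CD)[n]+b\cdot n+c$ have rational data, with $CD$ symmetric positive definite. The Nahm sum with matrix $C$ is
$$f[P]=\sum_{n\in\mathbb Z_{\ge0}^r}\frac{q^{P(n)}}{\prod_i(q^{d_i};q^{d_i})_{n_i}}.$$
It is *modular* if it is invariant under a finite-index subgroup of $SL_2(\mathbb Z)$ and meromorphic at the cusps. Replacing $\tau$ by $2\tau$ doubles $d,b,c$ and fixes $C$. We therefore use the index $(1,\frac12,1,\dots,1)$ in place of $(2,\dots,2,1)$.

The *dual* of $P$ is
$$P^*(m)=-\min_{n\in\mathbb R^r}\big(P(n)+m^TDn\big)=\tfrac12(CD)^{-1}[Dm+b]-c .$$
It has matrix $C^{-1}$, linear term $C^{-1}b$ and the same index. Following Zagier, Mizuno [Mi] conjectured that duality preserves modularity. This is false in general [Wa], so it must be proved family by family.

The following results are known.

* Mizuno's candidates of ranks two and three were treated in [Mi, WW1, WW2, WW3]. Rank two with index $(1,2)$ is classified in [HB].
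* Du, Ji, Shen and Xu [DJSX, Theorems 1.1–1.3] gave, for each $r\ge2$, two matrices $A,B$ of index $(2,\dots,2,1)$ and one matrix $A^T$ of index $(1,\dots,1,2)$. Each has $r+1$ modular linear terms. The identities for $A^T$ come from [WW2]. The paper [DJSX] also relates $A,B$ to their transposes by a modular transformation.
* Chen and Yin [CY] solved the problem left open in [DJSX]. They expressed every component of the associated vectors through Nahm sums, signed where necessary, with these matrices and $B^T$.

### 1.2 The matrices

Put $S(\mu)=\mu+1$ and $T(\mu)=\mu/(\mu+1)$. By the Euclidean algorithm, every rational $\mu\ge1$ is uniquely
$$\mu=w_1(w_2(\cdots w_k(1)\cdots)),\qquad w_u\in\{S,T\},$$
with $w_1=S$ if $k\ge1$. This is the Calkin–Wilf tree. Put $r=k+2$. Each $r\ge3$ arises from exactly $2^{r-3}$ values of $\mu$.

Given $L_0$ and variables $n_1,\dots,n_k$, define
$$(\ell_u,L_u)=\begin{cases}(L_{u-1},\ L_{u-1}+2n_u),&w_u=S,\\ (L_{u-1}-n_u,\ n_u),&w_u=T,\end{cases}\qquad \ell_{k+1}=L_k. \tag{1}$$

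There are four *types* $X$. Put $\nu=0$ for $A,A^\vee$ and $\nu=1$ for $B,B^\vee$, and let $\lambda=\frac34-\frac\nu2$. The remaining data are:

| types | $\delta$ | $L$ | $R$ | $L'$ | $R'$ |
|---|---|---|---|---|---|
| $A,B$ | $\frac12$ | $y$ | $\frac{x^2+xy+x}2+\nu(\frac{y^2}8-\frac y2)$ | $y$ | $\frac{x^2+xy}2+\nu(\frac{y^2}8-\frac y4)$ |
| $A^\vee,B^\vee$ | $2$ | $2y$ | $\frac{x^2}2+xy+\nu(\frac{y^2}2-y)$ | $2y+1$ | $\frac{x^2}2+xy+x+\nu\frac{y^2}2$ |

On the variables $(x,y,n_1,\dots,n_k)$, with index $(1,\delta,1,\dots,1)$, define
$$\begin{aligned}P_h&=R+\tfrac14\sum_{u=1}^{r-1}\ell_u^2+\tfrac12\sum_{u=1}^h\ell_u&&(0\le h\le r-1,\ L_0=L),\\ P_r&=R'+\tfrac14\sum_{u=1}^{r-1}\ell_u^2&&(L_0=L').\end{aligned}$$
These $r+1$ polynomials have distinct linear terms and a common matrix $X_\mu$. In type $B^\vee$ the sums carry the extra sign $(-1)^y$, as in [DJSX]. We do not count that type among the modular families.

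For the integer $\mu=r-1$ the word is $S^{r-2}$. Up to the order of the variables and the rescaling of $\tau$, we then recover the three matrices of [DJSX], and $P_{r-j}$ gives their vector $\boldsymbol b_j$.

### 1.3 The theta series

Write $w_1\cdots w_k=S^{s_0}TS^{s_1}\cdots TS^{s_t}$. For $J=(j_0,\dots,j_t)$ define a symmetric matrix $M$ by
$$M[J]=\lambda j_0^2+\sum_{u=0}^ts_uj_u^2+\sum_{u=1}^t(j_{u-1}-j_u)^2+j_t^2. \tag{2}$$
Let $e_0,\dots,e_t$ be the unit vectors and put $\gamma=M^{-1}e_t$. For $\mu=p/p'$ in lowest terms put $N=4p+4\lambda p'$.

Let $\chi_4,\chi_8,\omega$ be the odd functions on $\mathbb Z/8$ whose values at $1,2,3$ are $(1,0,-1)$, $(1,0,1)$, $(0,1,0)$ respectively. Let
$$\eta=q^{\frac1{24}}(q)_\infty,\quad \mathfrak f=q^{-\frac1{48}}(-q^{\frac12};q)_\infty,\quad \mathfrak f_1=q^{-\frac1{48}}(q^{\frac12};q)_\infty,\quad \mathfrak f_2=q^{\frac1{24}}(-q;q)_\infty .$$
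Put $\phi=\mathfrak f\omega+\mathfrak f_2\chi_8$ in types $A,B$, and $\phi=\mathfrak f\chi_4$ in types $A^\vee,B^\vee$. For $i\in\mathbb Z$ define
$$\Theta_i=\eta^{-t-1}\sum_{J\in\mathbb Z^{t+1}}\phi(j_0)\,q^{M[J-i\gamma]/4}. \tag{3}$$

The letters act on pairs from the right by $(v_1,v_2)S=(v_1,v_1+v_2)$ and $(v_1,v_2)T=(v_1+v_2,v_2)$. With $|v|=v_1+v_2$, put
$$i_h=|(1,1)w_{h+1}\cdots w_k|\quad(0\le h\le r-2),\qquad i_{r-1}=1,\qquad i_r=|(2,1-\nu)w_1\cdots w_k|.$$

### 1.4 Results

For an unsigned Nahm sum let $c_{\rm eff}=\lim_{s\to0^+}\frac{6s}{\pi^2}\log f[P]\big|_{q=e^{-s}}$. This limit depends only on the matrix and the index [Mi, Theorem 2.1].

**Theorem 1.** Let $\mu\ge1$ be rational.

(a) The matrix $X_\mu D$ is symmetric positive definite, and $X_\mu$ is not a direct sum. Also $A_\mu^\vee=A_\mu^T$ and $B_\mu^\vee=B_\mu^T$.

(b) We have $f[P_h]\doteq\Theta_{i_h}$ for $0\le h\le r$. Every $\Theta_i$ is a modular function for $\Gamma(48N)$.

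(c) The values of $c_{\rm eff}$ for $A_\mu$, $B_\mu$, $A^\vee_\mu$ are respectively
$$t+\frac32-\frac3{8\mu+6},\qquad t+\frac32-\frac3{8\mu+2},\qquad t+\frac32-\frac6{4\mu+3}.$$
In each family, $c_{\rm eff}$ modulo $1$ therefore determines $\mu$.

**Theorem 2.** Let $X\in\{A,B,A^\vee\}$ and let $\mu>1$ be rational. For $0\le h\le r$, the dual sum $f[P_h^*]$, whose matrix is $X_\mu^{-1}$, is modular after multiplication by a rational power of $q$.

**Corollary.** For each $r\ge3$ there are at least $2^{r-1}$ matrices of index $(2,\dots,2,1)$ and $2^{r-2}$ of index $(1,\dots,1,2)$, each with $r+1$ modular linear terms. None is a direct sum, and no two differ by a permutation of the variables.

A *partial* Nahm sum is one restricted to a coset of $2\mathbb Z^r$.

**Theorem 3.** Let $X\in\{A,B\}$ and let $\mu\ge1$ be rational. There are finite-dimensional spaces $V,V^\vee$ of modular functions, containing all $\Theta_i$ of types $X,X^\vee$ respectively, with these properties.

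(a) The substitution $\tau\mapsto-1/\tau$ interchanges $V$ and $V^\vee$.

(b) The spaces $\{F(2\tau):F\in V\}$ and $V^\vee$ are stable under $\Gamma_0(2)$.

(c) Every element of $V$ (respectively $V^\vee$) is a finite linear combination of partial Nahm sums with matrix $X_\mu$ (respectively $X_\mu^T$).

To my knowledge, Theorems 1 and 3 are new for non-integral $\mu$, and Theorem 2 is new for $r\ge4$, even for the matrices of [DJSX]. No improvement of the levels in [DJSX] is claimed.

**Example.** For $\mu=3/2$ the word is $ST$, and
$$A_{3/2}=\begin{pmatrix}1&1&0&0\\ \frac12&2&1&-\frac12\\0&2&2&-1\\0&-1&-1&1\end{pmatrix}.$$
In type $A^\vee$ we have $M[J]=\frac94j_0^2+2(j_1-\frac12j_0)^2$ and $i_0=5$. Theorem 1 and the triple product identity give
$$\sum\frac{q^{x^2/2+xy+y^2+(2y+2n_1-n_2)^2/4+n_2^2/4}}{(q)_x(q^2;q^2)_y(q)_{n_1}(q)_{n_2}}=\frac{(-q^{1/2};q)_\infty^3\,(q^2,q^{5/2},q^{9/2};q^{9/2})_\infty}{(q)_\infty}.$$

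**Method and credit.** The proof in [DJSX] iterates Bailey's lemma, which is our move $S$. We interleave it with a second move $T$ that also preserves the shape of a Nahm sum. The identity behind $T$ belongs to the circle of ideas of Garrett–Ismail–Stanton [GIS] and Berkovich–Paule [BP], and I do not claim it as new. Lemma 4(d) is a form of the Bailey lattice. Binary trees of $q$-series identities also arise from the Burge transform [FLW]. The link between duality and $q\mapsto q^{-1}$ is a familiar heuristic, which we make rigorous here using contiguous relations; compare [Go] for such relations.

## 2. Two moves

Fix $\tau$. All functions $\alpha:\mathbb Z\to\mathbb C$ below have Gaussian decay, so all series converge absolutely. Put
$$\mathcal B_m(j)=\frac1{(q)_{(m-j)/2}(q)_{(m+j)/2}},\qquad [\alpha](m)=\sum_j\alpha(j)\mathcal B_m(j).$$
Only $j\equiv m\pmod 2$ contribute, and $[\alpha](m)=0$ for $m<0$. For $v\in\mathbb Z^2$ define
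$$(S\alpha)(j)=q^{j^2/4}\alpha(j),\qquad (T\alpha)(j)=\frac1{(q)_\infty}\sum_{j'}q^{(j-j')^2/4}\alpha(j'),$$
$$(W_v\alpha)(j)=q^{-v_2(2j+v_1)/4}\alpha(j+v_1).$$
Both $S$ and $T$ preserve oddness.

**Lemma 4.**

(a) $\displaystyle\sum_{n\ge0}\frac{q^{(m-2n)^2/4}}{(q)_n}[\alpha](m-2n)=[S\alpha](m)$.

(b) $\displaystyle\frac1{(q)_n}\sum_{m\ge0}q^{(m-n)^2/4}[\alpha](m)=[T\alpha](n)$ for $n\ge0$.

(c) $SW_v=W_{vS}S$ and $TW_v=W_{vT}T$.

(d) If $a$ is odd, then for all $m\in\mathbb Z$,
$$[W_{1,0}a](m)=q^{(2m+1)/4}[W_{1,1}a](m),\qquad [W_{0,1}a](m+1)=q^{-1/4}[W_{1,1}a](m).$$

*Proof.* (a) This is the standard limiting case of Bailey's lemma [BIS, (S1)], relative to $1$ for even $m$ and to $q$ for odd $m$.

(b) For $|z|=1$ let $h_m=\sum_j\mathcal B_m(j)z^j$. The generating function $\sum h_mY^m=1/(Yz,Y/z;q)_\infty$ gives
$$(z+z^{-1})h_m=(1-q^{m+1})h_{m+1}+h_{m-1}.$$
Put $\Psi_n=\sum_mq^{(m-n)^2/4}h_m$. Since $m+\frac14(m-n-1)^2=n+\frac14(m-n+1)^2$, we obtain
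$$(z+z^{-1})\Psi_n=\Psi_{n+1}+(1-q^n)\Psi_{n-1}.$$
The sequence $(q)_nh_n$ satisfies the same recurrence, whose last term vanishes at $n=0$. Hence $\Psi_n=(q)_nh_n\Psi_0$ for $n\ge0$.

The Durfee rectangle identity $\sum_s q^{s(s+|j|)}/((q)_s(q)_{s+|j|})=1/(q)_\infty$ gives $\Psi_0=\sum_jq^{j^2/4}z^j/(q)_\infty$. Now take the coefficient of $z^j$ in $\Psi_n$, multiply by $\alpha(j)$, and sum over $j$.

(c) The first relation follows from $(j+v_1)^2-j^2=v_1(2j+v_1)$. In the second, evaluate both sides on $\alpha$ at $j$. On each side the coefficient of $\alpha(j')$ is $q^{((j-j'+v_1)^2-v_2(2j'-v_1))/4}/(q)_\infty$.

(d) We have $\mathcal B_m(j-1)=(1-q^{(m+1+j)/2})\mathcal B_{m+1}(j)$. Put $E=[W_{0,1}a](m+1)$. Oddness gives
$$\sum_j a(j)\mathcal B_{m+1}(j)=0,\qquad \sum_j a(j)q^{\mp j/2}\mathcal B_{m+1}(j)=\pm E.$$
Thus $[W_{1,0}a](m)=q^{(m+1)/2}E$ and $[W_{1,1}a](m)=q^{1/4}E$. ∎

In the next proposition the word $w_1\cdots w_k$ is arbitrary, $\lambda>0$ is any rational number, and $\phi$ is any odd periodic function, whose values may depend on $\tau$. Define $\Theta_i$ by (2) and (3), and put $a(j)=\phi(j)q^{\lambda j^2/4}$.

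For $0\le h\le k+1$ let $\epsilon_u=1$ if $u\le h$ and $\epsilon_u=0$ otherwise. For a sequence $\beta$ put
$$Z_h(\beta)=\sum_{L_0,n_1,\dots,n_k\ge0}\beta(L_0)\frac{q^{\frac14\sum_{u=1}^{k+1}(\ell_u+\epsilon_u)^2}}{(q)_{n_1}\cdots(q)_{n_k}}.$$

**Proposition 5.** Suppose that $\beta\doteq[W_va]$, with $v=(1,1)$ if $h>0$. Then $Z_h(\beta)\doteq\Theta_i$, where $i=|vw_{h+1}\cdots w_k|$ for $h\le k$, and $i=1$ for $h=k+1$.

*Proof.* Put $a_0=a$, $a_u=w_ua_{u-1}$ and $\beta_0=\beta$. Define
$$\beta_u(m)=\begin{cases}\displaystyle\sum_{n\ge0}\frac{q^{(m-2n+\epsilon_u)^2/4}}{(q)_n}\beta_{u-1}(m-2n),&w_u=S,\\[3mm] \displaystyle\frac1{(q)_m}\sum_{n\ge0}q^{(n+\epsilon_u-m)^2/4}\beta_{u-1}(n),&w_u=T.\end{cases}$$
By (1), $Z_h(\beta)=\sum_mq^{(m+\epsilon_{k+1})^2/4}\beta_k(m)$.

Suppose that $\beta_{u-1}\doteq[W_{v'}a_{u-1}]$. If $\epsilon_u=0$, Lemma 4(a)–(c) gives $\beta_u\doteq[W_{v'w_u}a_u]$.

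If $\epsilon_u=1$ and $v'=(1,1)$, Lemma 4(d) absorbs the shift $\epsilon_u$. It replaces $v'$ by $(1,0)$ when $w_u=S$, and by $(0,1)$ when $w_u=T$. Since $(1,0)S=(0,1)T=(1,1)$, we get $\beta_u\doteq[W_{1,1}a_u]$.

It follows that $Z_h(\beta)\doteq\sum_mq^{m^2/4}[W_{v''}a_k](m)$. Here $v''=vw_{h+1}\cdots w_k$ for $h\le k$, and $v''=(1,0)$ for $h=k+1$ by Lemma 4(d). By Lemma 4(b) with $n=0$ and Lemma 4(c), this sum equals $(W_{v''T}Ta_k)(0)\doteq(Ta_k)(i)$. Finally,
$$(Ta_k)(i)=(q)_\infty^{-t-1}\sum_J\phi(j_0)q^{(M[J]-2ij_t+i^2)/4}=q^{\frac{t+1}{24}+\frac{i^2(1-\gamma_t)}4}\,\Theta_i. \tag{4}$$
This proves the proposition. ∎

## 3. Proof of Theorem 1(a) and (b)

### 3.1 The matrices

We have $\ell_1=L_0$, and the quadratic part of $R+\frac14L^2$ is positive definite in $(x,y)$. Reading (1) backwards shows that $(x,y,\ell_2,\dots,\ell_{k+1})$ are coordinates on $\mathbb R^r$. This proves positive definiteness.

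Each $n_u$ occurs in some form $\ell$ together with an earlier variable. Whenever it does, their relative sign is $+$ if $w_u=S$ and $-$ if $w_u=T$. So no cross terms cancel. As $x$ is coupled to $y$, the matrix is not a direct sum.

The quadratic form of type $X^\vee$ arises from that of type $X\in\{A,B\}$ by $y\mapsto2y$. With $D=\operatorname{diag}(1,\frac12,1,\dots,1)$, this says that $X^\vee_\mu=D^{-1}X_\mu D=X_\mu^T$. This proves (a).

### 3.2 The initial sequences

Let
$$\beta(m)=\sum_{L=m}\frac{q^{R}}{(q)_x(q^\delta;q^\delta)_y},\qquad \beta'(m)=\sum_{L'=m}\frac{q^{R'}}{(q)_x(q^\delta;q^\delta)_y},$$
with the sign $(-1)^y$ in type $B^\vee$.

**Lemma 6.** With $a(j)=\phi(j)q^{\lambda j^2/4}$, we have $\beta\doteq[W_{1,1}a]$ and $\beta'\doteq[W_{2,1-\nu}a]$.

*Proof.* We use eight Bailey pairs from Slater's groups G and C [Sl]. In bilateral form, for $\nu=0,1$, they read
$$\begin{aligned}
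E_1&:=\frac{(-1)^{\nu n}q^{\nu(n^2/2-n)}}{(-q^{1/2};q)_n(q^2;q^2)_n}=\sum_{s\in\mathbb Z}(-1)^sq^{\lambda s(s+1)-s}\mathcal B_{2n}(2s),\\
E_2&:=\frac{(-1)^{\nu n}q^{\nu n^2/2}}{(-q^{1/2};q)_{n+1}(q^2;q^2)_n}=\sum_{s\in\mathbb Z}(-1)^sq^{\lambda s(s+1)-s/2}\mathcal B_{2n+1}(2s+1),\\
E_3&:=\frac{q^{\nu n(n-1)/2}}{(q)_n(q;q^2)_n}=\sum_{s\in\mathbb Z}(-1)^sq^{4\lambda s^2+s}\mathcal B_{2n}(4s),\\
E_4&:=\frac{q^{\nu n(n-1)/2}}{(q)_n(q;q^2)_{n+1}}=\sum_{s\in\mathbb Z}(-1)^sq^{4\lambda s(s+1)-2s}\mathcal B_{2n+1}(4s+1).
\end{aligned}$$
In the labelling of [DJSX, §2] these are G1/G4\*, G2/G5, C1/C5 and C3/C6.

Let $\bar E_1,\bar E_2$ be obtained by $q^{1/2}\mapsto-q^{1/2}$. This removes the signs $(-1)^{\nu n}$. It turns $(-1)^s$ into $\chi_8(2s+1)$ in the first identity and into $\chi_8(1-2s)$ in the second.

Sum over $x$ using Euler's identity $\sum_xq^{x(x-1)/2}Y^x/(q)_x=(-Y;q)_\infty$. In types $A^\vee,B^\vee$ we get
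$$\beta(2n)=q^{1/48}\mathfrak fE_1,\qquad\beta'(2n+1)=q^{1/48}\mathfrak fE_2,$$
and the other values vanish. In types $A,B$ we get
$$\begin{aligned}\beta(2n)&=q^{-1/24}\mathfrak f_2\bar E_1,&\beta(2n+1)&=q^{1/48-3\nu/8}\mathfrak fE_4,\\ \beta'(2n)&=q^{1/48}\mathfrak fE_3,&\beta'(2n+1)&=q^{-1/24-\nu/8}\mathfrak f_2\bar E_2.\end{aligned}$$

On the other hand,
$$(W_{1,1}a)(j)=\phi(j+1)q^{(\lambda(j+1)^2-2j-1)/4},\qquad (W_{2,1-\nu}a)(j)=\phi(j+2)q^{(\lambda j^2+j+1)/4}.$$
Put $j=2s$ or $4s+1$ in the first formula, and $j=-2s-1$ or $4s$ in the second. The values of $\phi$ supply the required signs and Weber factors. The exponents are those of $E_1,E_4,E_2,E_3$, increased by $\frac{\lambda-1}4$, $\lambda-\frac34$, $\frac\lambda4$, $\frac14$ respectively.

This settles types $A^\vee,B^\vee$. In types $A,B$ the two parities give the same constant, namely $\beta=q^{1/48+\nu/8}[W_{1,1}a]$ and $\beta'=q^{-11/48}[W_{2,1-\nu}a]$. ∎

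We have $f[P_h]\doteq Z_h(\beta)$ for $h\le r-1$, and $f[P_r]=Z_0(\beta')$. Proposition 5 now gives $f[P_h]\doteq\Theta_{i_h}$.

### 3.3 The level

Complete squares in (2), in the order $j_t,\dots,j_1$, using
$$(j-j')^2+\kappa j'^2=(1+\kappa)\Big(j'-\frac j{1+\kappa}\Big)^2+T(\kappa)j^2.$$
The remaining term is $(\lambda+\mu)j_0^2$. The pivots $1+\kappa$ multiply to $p'$, because $T$ multiplies the denominator of $\kappa$ by $1+\kappa$ and $S$ fixes it. As $M$ is tridiagonal with off-diagonal entries $-1$, we obtain
$$\det M=N/4,\qquad (M^{-1})_{00}=\frac1{\lambda+\mu},\qquad\gamma_0=4/N. \tag{5}$$

The form $M[J]/4$ is integer-valued on $\Lambda=8\mathbb Z\times(2\mathbb Z)^t$. The dual lattice is $\Lambda^*=M^{-1}(\frac14\mathbb Z\times\mathbb Z^t)$, which contains $\mathbb Z^{t+1}$ and $\gamma$. The adjugate of $M$ has entries in $\frac14\mathbb Z$, and its row and column $0$ are integral. So the form takes values in $\frac1{16N}\mathbb Z$ on $\Lambda^*$.

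Consider the span of the functions $\mathfrak g\vartheta/\eta^{t+1}$, where $\mathfrak g\in\{\mathfrak f,\mathfrak f_1,\mathfrak f_2\}$ and $\vartheta$ is the theta series of a class in $\Lambda^*/\Lambda$. It contains every $\Theta_i$. By the classical transformation laws, it consists of modular functions of weight zero, and $SL_2(\mathbb Z)$ acts on it with a congruence kernel.

All exponents of $q$ lie in $\frac1{48N}\mathbb Z$. Hence the kernel contains every conjugate of $\left(\begin{smallmatrix}1&48N\\0&1\end{smallmatrix}\right)$. By Wohlfahrt's theorem [Wo], a congruence subgroup with this property contains $\Gamma(48N)$. This completes (b). ∎

## 4. Proofs of Theorem 1(c) and Theorem 3

For a $\Lambda$-periodic function $\psi(J)=\sum_{\xi\bmod\mathbb Z^{t+1}}\hat\psi(\xi)\mathbf e(\xi\cdot J)$, put
$$\theta_i[\psi]=\eta^{-t-1}\sum_J\psi(J)q^{M[J-i\gamma]/4}.$$
Poisson summation gives
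$$\theta_i[\psi](-1/\tau)=\frac{\eta^{-t-1}}{\sqrt{\det(M/2)}}\sum_{\xi\in\frac18\mathbb Z\times(\frac12\mathbb Z)^t}\hat\psi(\xi)\,\mathbf e(i\,\xi\cdot\gamma)\,q^{M^{-1}[\xi]}. \tag{6}$$
Recall that $\mathfrak f(-1/\tau)=\mathfrak f(\tau)$ and $\mathfrak f_2(-1/\tau)=\mathfrak f_1(\tau)/\sqrt2$. Up to constants, $\tau\mapsto\tau+1$ interchanges $\mathfrak f,\mathfrak f_1$ and fixes $\mathfrak f_2$.

### 4.1 The growth constant

We claim that for $0<\rho<\frac12$, the vector $\rho e_0$ is the unique minimum of $M^{-1}[\xi]$ on $\rho e_0+\mathbb Z^{t+1}$.

Let $0\ne Z\in\mathbb Z^{t+1}$ and $\Phi=M^{-1}Z$. The matrix $M$ is the Laplacian of a path plus a diagonal matrix with entries $g_u\ge0$, where $g_0>0$. If $s>0$ and $I=\{u:\Phi_u>s\}$ is nonempty, then
$$\sum_{u\in I}Z_u=\sum_{u\in I}g_u\Phi_u+\sum_{u\in I,\ u'\notin I,\ |u-u'|=1}(\Phi_u-\Phi_{u'})>0.$$
The left side is an integer, so it is at least $1$. Integrate over $s>0$, do the same for $-Z$, and add. This gives $Z\cdot\Phi\ge|\Phi_0|$. Therefore
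$$M^{-1}[\rho e_0+Z]-M^{-1}[\rho e_0]=Z\cdot\Phi+2\rho\Phi_0\ge(1-2\rho)\,Z\cdot\Phi>0,$$
which proves the claim.

At $-1/\tau$, the value of $\phi(j)$ is $\mathfrak f\sin\frac{\pi j}2$ in type $A^\vee$. In types $A,B$ it is
$$\frac{\mathfrak f+\mathfrak f_1}2\sin\frac{\pi j}4-\frac{\mathfrak f-\mathfrak f_1}2\sin\frac{3\pi j}4 .$$
By (6) and the claim, the leading term of $\Theta_1(-1/\tau)$ comes from $\xi=\pm\rho e_0$, with $\rho=\frac14$ in type $A^\vee$ and $\rho=\frac18$ in types $A,B$. By (5), this term is a positive multiple of
$$\sin(8\pi\rho/N)\;q^{\frac{\rho^2}{\lambda+\mu}-\frac{t+1}{24}-\frac1{48}}.$$
It is nonzero because $N\ge5$. Since $f[P_{r-1}]\doteq\Theta_1$, we get $c_{\rm eff}=t+\frac32-24\rho^2/(\lambda+\mu)$. The last fraction lies in $(0,1)$ and is strictly decreasing in $\mu$. This proves Theorem 1(c). ∎

### 4.2 Transposition

For $\chi\in\{\chi_4,\chi_8,\omega\}$, let $U(\chi)$ be the span of all $\theta_i[\chi(j_0)g(J)]$, where $i\in\mathbb Z$ and $g$ depends only on $J$ modulo $2$. It is finite-dimensional by §3.3. Put
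$$V=\mathfrak f\,U(\omega)+\mathfrak f_2U(\chi_8),\qquad V^\vee=\mathfrak f\,U(\chi_4)+\mathfrak f_1U(\chi_8).$$

*Proof of Theorem 3(a).* Given $\xi$ as in (6), we can solve $M_{00}j_0-j_1=2\xi_0$ in integers, because $4M_{00}$ is odd. Define $j_{u+1}=M_{uu}j_u-j_{u-1}-2\xi_u$ for $1\le u\le t$. Then $2\xi=M(J-i'\gamma)$ with $i'=j_{t+1}$.

Thus $\gamma$ generates $\Lambda^*/\mathbb Z^{t+1}$, which has order $4\det M=N$. So (6) is a sum over $J\in\mathbb Z^{t+1}$ and $0\le i'<N$, with exponent $M[J-i'\gamma]/4$.

Let $\psi=\chi(j_0)g(J)$. Since $\chi$ is supported on one parity class, we may take $g$ independent of $j_0$. Up to scalars, the Fourier transform $\chi\mapsto\hat\chi$ on $\mathbb Z/8$ interchanges $\chi_4,\omega$ and fixes $\chi_8$. For fixed $i'$, the coefficient $\hat\psi(\xi)$ is $\hat\chi(8\xi_0)$ times a function of $J$ modulo $2$. Moreover,
$$\hat\chi(8\xi_0)=\hat\chi(4M_{00}j_0-4j_1)=\pm\hat\chi(j_0),\qquad \mathbf e(i\,\xi\cdot\gamma)=(-1)^{ij_t}\mathbf e(-ii'\gamma_t/2),$$
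where the sign depends only on the parity of $j_1$. Hence $\tau\mapsto-1/\tau$ maps $U(\chi)$ into $U(\hat\chi)$. Together with the laws for the Weber functions, this proves (a).

*Proof of (b).* The shift $\tau\mapsto\tau+1$ multiplies the $J$-th term of $\theta_i[\psi]$ by $\mathbf e(\lambda j_0^2/4)$ times a function of $J$ modulo $2$. The factor $\mathbf e(\lambda j_0^2/4)$ is constant on the support of $\omega$. For odd $j_0$ it is a constant multiple of $\chi_4(j_0)\chi_8(j_0)$.

So the shift fixes $U(\omega)$ and interchanges $U(\chi_4),U(\chi_8)$. Thus $V^\vee$ is stable under $\tau\mapsto\tau+1$, and $V$ is stable under $\tau\mapsto\tau+2$. By (a), both spaces in (b) are stable under $\tau\mapsto\tau+1$ and $\tau\mapsto\tau/(2\tau+1)$. These maps generate $\Gamma_0(2)$.

*Proof of (c).* In the proof of Proposition 5 take $\epsilon_1=\dots=\epsilon_k=1$, and prescribe the parities of $L_0,\dots,L_k$. Restricting $[W_{1,1}a_u]$ to one parity amounts to restricting $a_u$ to the other, and this preserves oddness.

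We therefore obtain $\beta_k\doteq[W_{1,1}\tilde a]$ with $\tilde a$ odd. For each $i$, the value $(T\tilde a)(i)$ is a power of $q$ times the part of (3) in which $J$ lies in a prescribed class modulo $2$.

In types $A,B$ these parts span $V$. In types $A^\vee,B^\vee$ they span $\mathfrak fU(\chi_4)$. In the latter types, inserting the further sign $(-1)^{x+\nu y}$ replaces $\mathfrak fE_1$ by $\mathfrak f_1\bar E_1$ in Lemma 6. This replaces $\phi$ by $\mathfrak f_1\chi_8$ and gives the other summand of $V^\vee$.

By Lemma 4, for $n\ge0$,
$$\sum_mq^{(m-n)^2/4+m/2}\beta_k(m)\doteq\sum_{s=0}^n\frac{(q)_n}{(q)_s(q)_{n-s}}\,(T\tilde a)(n+1-2s).$$
The left side is a combination of partial Nahm sums with the required matrix. The right side is $(T\tilde a)(n+1)$ plus a $\mathbb Z[q]$-combination of values $(T\tilde a)(i)$ with $|i|<n$. Since $T\tilde a$ is odd and powers of $q$ can be absorbed into the constant term of $P$, induction on $n$ proves (c). ∎

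## 5. Proof of Theorem 2

We first show that duality interchanges the two moves. We then identify the initial sequences of the dual sums.

### 5.1 The dual word

Up to an additive constant,
$$P_h=\Pi(x,y)+\tfrac14\sum_{u=2}^{k+1}(\ell_u+\epsilon_u)^2,$$
where all $\epsilon_u$ are $0$ when $h=r$. Here $\Pi$ is
$$\Pi_0=R+\tfrac14L^2\ \ (h=0),\qquad \Pi_1=R+\tfrac14(L+1)^2\ \ (0<h<r),\qquad \Pi_2=R'+\tfrac14L'^2\ \ (h=r).$$

Let $(x^*,y^*,m_1,\dots,m_k)$ be the dual variables, and let a bar interchange $S$ and $T$. Put $L_1^*=m_1$. For $u\ge2$ define $\ell^*_u,L^*_u$ by (1), using the word $\bar w_2\cdots\bar w_k$ and the variables $m_2,\dots,m_k$. Then, for $1\le v\le k$,
$$\sum_{u=1}^vm_un_u=-\tfrac12m_1L_0+\tfrac12\sum_{u=2}^v\ell_u^*\ell_u+\tfrac12L_v^*L_v.$$
For $v=1$ this is $n_1=\frac12(L_1-L_0)$. The inductive step is the identity
$$\tfrac12L^*_{v-1}L_{v-1}+m_vn_v=\tfrac12\ell_v^*\ell_v+\tfrac12L_v^*L_v,$$
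which follows from (1) for either letter.

Take $v=k$ and minimize in the coordinates $(x,y,\ell_2,\dots,\ell_{k+1})$. Up to an additive constant, we find
$$P_h^*=(\Pi-\tfrac12m_1L_0)^*(x^*,y^*)+\tfrac14\sum_{u=2}^{k+1}(\ell_u^*+\epsilon_u)^2. \tag{7}$$
Consequently, for the word $\bar w_2\cdots\bar w_k$,
$$f[P_h^*]\doteq Z_{h'}(\beta^*),\qquad \beta^*(m)=\frac{f[(\Pi-\frac12mL_0)^*]}{(q)_m}. \tag{8}$$
Here $h'=h-1$ for $0<h<r$, and $h'=0$ otherwise.

### 5.2 Transfer in rank two

Write $\vartheta_j$ for the function $\Theta_j$ belonging to $\mu=1$. With $N_0=7-2\nu$,
$$\vartheta_j=\eta^{-1}\sum_{s\in\mathbb Z}\phi(s)q^{(N_0s-4j)^2/(16N_0)}.$$
We have $\vartheta_{-j}=-\vartheta_j$ and $\vartheta_{j+N_0}=\pm\vartheta_j$, with a fixed sign. So each nonzero $\vartheta_j$ equals one of $\vartheta_1,\dots,\vartheta_{3-\nu}$ up to sign. Theorem 1 gives
$$f[\Pi_1]\doteq\vartheta_1,\qquad f[\Pi_0]\doteq\vartheta_2,\qquad f[\Pi_2]\doteq\vartheta_{3-\nu}. \tag{9}$$

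Let $K=\bigcup_n\mathbb Q(q^{1/n})$. Call an additive map $\sigma$ *antilinear* if $\sigma(\kappa(q)F)=\kappa(q^{-1})\sigma(F)$ for all $\kappa\in K$.

**Lemma 7.** There is an antilinear map $\sigma$ from $\sum_jK\vartheta_j$ to the meromorphic functions on the upper half-plane such that $\sigma(f[P])=f[P^*]$ for all $P=\Pi-\frac12mL_0$, where $\Pi\in\{\Pi_0,\Pi_1,\Pi_2\}$ and $m\ge0$.

*Proof.* **Step 1: the functions $\vartheta_1,\dots,\vartheta_{3-\nu}$ are linearly independent over $K$.**

The exponents of $\vartheta_j$ lie in $j^2/N_0+\frac1{16}\mathbb Z$. These sets are disjoint, so the functions are independent over $\mathbb C$.

A relation over $K$ can be written as a finite sum $\sum_{s\ge0}F_s(\tau)q^{s/n}=0$, where each $F_s$ is a $\mathbb Q$-combination of the $\vartheta_j$. Fix $\tau$. By modularity, the polynomial $\sum_s F_s(\tau)Y^s$ vanishes at $Y=\mathbf e(g\tau/n)$ for every $g\in\Gamma(48N_0)$. These are infinitely many points, so every $F_s$ is zero.

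**Step 2: the contiguous relations are self-dual.**

Cancelling the factor $1-q^{d_in_i}$ and shifting $n_i$ gives
$$f[P]=f[P+d_in_i]+f[P(\,\cdot+e_i)]. \tag{10}$$
The definition of the dual gives
$$(P+d_in_i)^*=P^*(\,\cdot+e_i),\qquad P(\,\cdot+e_i)^*=P^*+d_im_i,\qquad(P+c)^*=P^*-c.$$
So $P\mapsto f[P^*]$ also satisfies (10).

Let $\mathcal M$ be the $K$-vector space generated by symbols $\langle P\rangle$, where $P$ has the quadratic part of $\Pi$, subject to (10) and $\langle P+c\rangle=q^c\langle P\rangle$. On $\mathcal M$, the map $\langle P\rangle\mapsto f[P]$ is linear and the map $\langle P\rangle\mapsto f[P^*]$ is antilinear.

Let $\mathcal M_0$ be the span of the symbols $\langle\Pi-\frac12mL_0\rangle$. It suffices to prove that $\dim\mathcal M_0\le3-\nu$. Indeed, (9) and Step 1 then show that the first map is an isomorphism from $\mathcal M_0$ onto $\sum_j K\vartheta_j$. Composing its inverse with the second map gives $\sigma$.

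**Step 3: the dimension bound.**

Put $(z,n,n')=(q^{1/2},x,y)$ in types $A,B$, and $(z,n,n')=(q,y,x)$ in type $A^\vee$. Let $F(b,b')$ be the symbol of
$$\sum_{n,n'\ge0}\frac{z^{n^2+nn'+(2+\nu)n'^2/4+bn+b'n'}}{(z^2;z^2)_n(z;z)_{n'}}.$$
The relations (10) become
$$F(b,b')=F(b+2,b')+z^{b+1}F(b+2,b'+1), \tag{11}$$
$$F(b,b')=F(b,b'+1)+z^{b'+(2+\nu)/4}F(b+1,b'+1+\tfrac\nu2). \tag{12}$$

Fix $b$. Put $F_s=F(b,s)$ and $\Delta_s=zF_{s-2}-(1+z)F_{s-1}+F_s$. Applying (12) twice gives $F(b+2,s+\nu)=z^{1-\nu-2s}\Delta_s$. Then (11) gives
$$z^{2s+\nu}F_{s+\nu}=z\Delta_s+z^b\Delta_{s+1}. \tag{13}$$

Suppose $\nu=0$. The generators of $\mathcal M_0$ have $(b,b')\in\mathbb Z^2$. Equation (13) is a third-order recurrence with nonzero extreme coefficients. So each row $F(b,\mathbb Z)$ spans a space of dimension at most $3$. By (12), these spaces are nested. Hence $\dim\mathcal M_0\le3$.

Suppose $\nu=1$. The generators are multiples of $F(1,s)$ and $F(0,s-\frac12)$ with integers $s\le0$. For $b=1$ and $s=0$, equation (13) reduces to $zF_{-2}=F_{-1}+zF_0$. Downward induction in (13) then puts every $F(1,s)$ with $s\le0$ in the span of $F(1,0)$ and $F(1,-1)$.

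By (11), $F(0,s-\frac12)$ is a combination of $F(2,s\pm\frac12)$. By (12), these are combinations of $F(1,s)$, $F(1,s-1)$ and $F(1,s-2)$. Hence $\dim\mathcal M_0\le2$. ∎

Define $\phi^*(j)=z^{-1/8}\sigma(\vartheta_j)$, with $z$ as in Step 3. This function of $j$ is odd and periodic.

**Lemma 8.** Every $\phi^*(j)$ is modular.

*Proof.* Identify the symbols $F(b,b')$ with their sums.

Suppose $\nu=0$. Comparing leading terms in (9) shows that $\vartheta_1,\vartheta_2,\vartheta_3$ are, in some order,
$$z^{-3/56}F(0,0),\qquad z^{1/56}F(1,0),\qquad z^{9/56}F(1,1).$$
The corresponding values of $\phi^*$ are
$$\sum_{n,n'\ge0}\frac{z^{2n^2-2nn'+n'^2+l}}{(z^2;z^2)_n(z;z)_{n'}},\qquad l=-\tfrac1{14},\quad 2n-n'+\tfrac5{14},\quad n'+\tfrac3{14}.$$
These are Mizuno's three sums for the matrix $\left(\begin{smallmatrix}2&-1\\-2&2\end{smallmatrix}\right)$ of index $(1,2)$. Their modularity is a theorem of B. Wang and L. Wang [WW1, §3.2, Example 4].

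Suppose $\nu=1$. Then $\vartheta_1=z^{1/40}F(1,0)$ and $\vartheta_2=z^{-1/40}F(0,-\frac12)$. The duals of these two sums $F$ have exponents $(n+\frac b2)^2+\frac12(n'-n-\frac12)^2$, with $b=1$ and $b=0$. Euler's identity gives
$$\sum_{n'\ge0}\frac{z^{(n'-n-1/2)^2/2}}{(z;z)_{n'}}=2z^{1/8}(-z;z)_n(-z;z)_\infty.$$
Hence
$$\big(\phi^*(1),\phi^*(2)\big)=2z^{1/24}(-z;z)_\infty\Big(z^{11/60}\sum_{n\ge0}\frac{z^{n^2+n}}{(z;z)_n},\ z^{-1/60}\sum_{n\ge0}\frac{z^{n^2}}{(z;z)_n}\Big).$$
Both entries are modular by the Rogers–Ramanujan identities. ∎

### 5.3 Conclusion

By Lemmas 4 and 6, as sequences in $m\ge0$,
$$f[\Pi-\tfrac12mL_0]\doteq q^{-m^2/4}(q)_m[W_vTa](m), \tag{14}$$
where $v=(2,1)$, $(1,0)$, $(3-\nu,1-\nu)$ for $\Pi=\Pi_0,\Pi_1,\Pi_2$ respectively. Put $\lambda^*=1/(1+\lambda)$. Formula (4) for the empty word gives
$$(Ta)(j)=q^{1/24+(1-\lambda^*)j^2/4}\vartheta_j.$$

Apply $\sigma$ to (14). The substitution $q\mapsto q^{-1}$ multiplies the Gaussian polynomial $(q)_m\mathcal B_m(j)$ by $q^{(j^2-m^2)/4}$. Therefore
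$$\beta^*(m)\doteq\sum_jq^{\left(j^2+v_2(2j+v_1)-(1-\lambda^*)(j+v_1)^2\right)/4}\phi^*(j+v_1)\,\mathcal B_m(j)=[W_{v_1,v_1-v_2}a^*](m),$$
where $a^*(j)=\phi^*(j)q^{\lambda^*j^2/4}$.

If $h'>0$, then $\Pi=\Pi_1$ and $(v_1,v_1-v_2)=(1,1)$. So Proposition 5 applies to (8) for every $h$, and gives
$$f[P_h^*]\doteq\eta^{-t^*-1}\sum_{J\in\mathbb Z^{t^*+1}}\phi^*(j_0)\,q^{M^*[J-i\gamma^*]/4}.$$
Here $t^*,M^*,\gamma^*$ are formed from $\lambda^*$ and the word $\bar w_2\cdots\bar w_k$, and $i$ is the integer given by Proposition 5.

Split this sum according to $j_0$ modulo the period of $\phi^*$. Each piece is a value of $\phi^*$ times a positive definite rational theta series of rank $t^*+1$, divided by $\eta^{t^*+1}$. Each piece is modular by Lemma 8. This proves Theorem 2. ∎

### 5.4 Proof of the Corollary

Take $A_\mu^{\pm1}$, $B_\mu^{\pm1}$ and $(A^\vee_\mu)^{\pm1}$ for the $2^{r-3}$ values of $\mu$ of rank $r$. By Theorems 1 and 2, each has $r+1$ modular linear terms and none is a direct sum. It remains to show that they are distinct.

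A permutation preserving the index must fix $y$.

* Theorem 1(c) separates different values of $\mu$ within one type.
* The coefficient of $y^2$ lies in $\frac\nu8+\frac14\mathbb Z$, which separates type $A$ from type $B$.
* Inversion commutes with permutations, so the inverses are also distinct from each other.
* The coefficient of $xy$ in $P_h$ is positive. By (7), the variable $y^*$ is coupled only to $x^*$ and $m_1$, with negative coefficients. So no original matrix coincides with an inverse. ∎
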